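\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ext}{{}^\frown}
\newcommand{\nn}[1]{|\kern-0.25ex|\kern-0.25ex|#1|\kern-0.25ex|\kern-0.25ex|}

\begin{document}

\title{The three-space problem for URED and WUR norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that neither having an equivalent norm that is uniformly rotund in every direction (URED) nor having an equivalent weakly uniformly rotund (WUR) norm is a three-space property, even if the space is reflexive and the subspace is Hilbertian. We also show that a space with a Hilbertian subspace and a URED quotient may have no rotund norm, and that every reflexive space is a quotient of a reflexive URED space.
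\end{abstract}

\maketitle

\section{Introduction}

One way of looking for a good norm on a Banach space $X$ is to cut $X$ into a subspace $Y$ and a quotient $X/Y$, renorm each piece, and try to put the two norms together. A property that always passes from $Y$ and $X/Y$ to $X$ is called a \emph{three-space property}; see the monograph \cite{CG}. Enflo, Lindenstrauss and Pisier \cite{ELP} proved that having an equivalent uniformly rotund norm is such a property. Godefroy, Troyanski, Whitfield and Zizler \cite{GTWZ} proved the same for locally uniformly rotund (LUR) norms, and also that $X$ has a rotund norm whenever $Y$ has a rotund norm and $X/Y$ has a LUR norm. Haydon \cite{Haydon} showed that mere rotundity of $Y$ and $X/Y$ is not enough. Between rotundity and uniform rotundity lie two other classical notions, in which the estimates are uniform in the point but not in the direction. All our spaces are real.

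\begin{defn}
A norm on a Banach space $X$ is
\begin{enumerate}
\item \emph{uniformly rotund in every direction} (URED) if for every $z\neq 0$ there is $\delta>0$ such that $\|x+z\|\leq 1$ and $\|x-z\|\leq 1$ imply $\|x\|\leq 1-\delta$;
\item \emph{weakly uniformly rotund} (WUR) if $z_n\to 0$ weakly whenever $\|x_n\pm z_n\|\leq 1$ and $\|x_n\|\to 1$.
\end{enumerate}
\end{defn}

WUR norms are URED, and URED norms are rotund. To the best of our knowledge, the three-space problem has remained open for both notions. Our main result answers the two questions with one example.

\begin{thm}\label{main}
There are a reflexive Banach space $X$ of density $\omega_1$ and a closed subspace $Y\subset X$ such that
\begin{enumerate}
\item $Y$ is isomorphic to a Hilbert space,
\item $X/Y$ has an equivalent WUR norm,
\item $X$ has no equivalent URED norm.
\end{enumerate}
\end{thm}

The subspace cannot be taken separable, because $X$ would then inject into $\ell_2\oplus X/Y$. The quotient cannot be taken uniformly rotund, by \cite{ELP}. If we give up reflexivity, even rotundity can be lost, which strengthens Haydon's result:

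\begin{thm}\label{treethm}
There are a Banach space $X$ and a subspace $Y$ isometric to a Hilbert space such that $X/Y$ has an equivalent URED norm, while $X$ has no equivalent rotund norm.
\end{thm}

Theorem~\ref{main} has a dual form. A norm on a reflexive space is WUR if and only if its dual norm is uniformly G\^ateaux smooth (UG) \cite[Theorem II.6.7]{DGZ}. So the reflexive space $X^\ast$ has no UG norm, although $Y^\perp$ has one and $X^\ast/Y^\perp$ is Hilbertian. The known counterexample to the three-space problem for UG norms, the space of Johnson and Lindenstrauss \cite{JL}, is not even weakly compactly generated.

One may wonder whether the two problems are really different for reflexive spaces. Rycht\'a\v{r} \cite{R1} proved that a space with an unconditional basis has a UG norm as soon as its dual has a URED norm. Thus URED and WUR renormability coincide for reflexive spaces with an unconditional basis. Our third result shows that the basis is essential.

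\begin{thm}\label{quotientthm}
Every reflexive Banach space is isomorphic to a quotient of a reflexive space with a URED norm.
\end{thm}

Indeed, UG norms pass to subspaces, so WUR norms pass to quotients of reflexive spaces. Applying Theorem~\ref{quotientthm} to a reflexive space without a URED norm, we get a reflexive URED space that has no equivalent WUR norm.

The classical spaces without URED norms are $c_0(\Gamma)$ with $\Gamma$ uncountable \cite{DJS} and the reflexive space of Kutzarova and Troyanski \cite{KT}. They are of no use for the three-space problem, and neither is any space that contains one of them, such as Haydon's. Each has a family of nonzero vectors such that, in every countable partition of the family, some piece contains arbitrarily large finite sets with uniformly bounded signed sums. But such a family always leaves one of the same kind in $Y$ or in $X/Y$. A different obstruction was found by Avil\'es and Troyanski \cite{AT}, in their proof that $K$ supports a strictly positive measure whenever $C(K)$ has a URED norm. They build bounded martingales in which a step $\pm f$, with $f$ chosen at random, is preceded by a step that makes room for it, essentially by multiplying the current value by $1-f$. This is the idea behind our examples. The steps of the first kind will lie in $Y$, and only the multiplications will leave $Y$.

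The good norms on the quotients are the easy part, and we deal with them now. For a convex function $\varphi$ put
$$Q_\varphi(x,z)=\tfrac12\big(\varphi(x+z)+\varphi(x-z)\big)-\varphi(x)\geq 0,$$
and write just $Q$ when $\varphi$ is the square of the norm. A norm is URED if and only if
\begin{equation}\label{Q}
\inf\{Q(x,z):\|x\|\leq R\}>0\quad\text{for all } z\neq 0 \text{ and } R>0,
\end{equation}
see \cite[Proposition II.6.2]{DGZ}. It follows that $\ell_2$-sums of URED spaces are URED. It also follows that if $T:Z\to G$ is an injective operator into a URED space, then $(\|x\|^2+\|Tx\|^2)^{1/2}$ is a URED norm on $Z$. If $G$ is a Hilbert space, this norm satisfies $Q(x,z)\geq\|Tz\|^2$. If moreover $Z$ is reflexive, then $T^\ast$ has dense range, and so the norm is WUR. Hence, in Theorems~\ref{main} and~\ref{treethm}, the assertion about $X/Y$ holds as soon as $Y$ is the kernel of an operator from $X$ into a Hilbert space.

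In Section 2 we adapt the martingales of \cite{AT} to homogeneous functions on a Euclidean space. In Section 3 we place copies of them on a family of finite subsets of $\omega_1$, and Theorem~\ref{main} is obtained by the interpolation method of Davis, Figiel, Johnson and Pe\l czy\'nski \cite{DFJP}. Theorem~\ref{treethm} is proved in Section 4, by performing the multiplications along the branches of a tree of the kind used by Haydon. Section 5, which is independent of the others, contains the proof of Theorem~\ref{quotientthm}.

\section{Martingales of homogeneous functions}

Given a set $\Gamma$, let $c_{00}(\Gamma)$ be the space of finitely supported functions on $\Gamma$, with unit vectors $1_\gamma$. For $b\in c_{00}(\Gamma)$ and $D\subset\Gamma$ we write $b|_D=b\cdot 1_D$. Let $\HH(\Gamma)$ be the Banach space of all functions $g:c_{00}(\Gamma)\to\mathbb{R}$ such that $g(\lambda b)=\lambda g(b)$ for all $\lambda\in\mathbb{R}$ and all $b$, and
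$$\|g\|=\sup\{|g(b)|:\|b\|_2\leq 1\}<\infty.$$
The linear functions in $\HH(\Gamma)$ form a subspace $H(\Gamma)$ isometric to $\ell_2(\Gamma)$, with orthonormal basis $e_\gamma(b)=b(\gamma)$. For $\Gamma=\{1,\ldots,m\}$ we write $\HH(m)$.

\begin{lem}\label{weaknull}
Let $(D_j)$ be pairwise disjoint subsets of $\Gamma$, and let $\theta:[0,1]\to[0,\infty)$ be nondecreasing with $\lim_{\tau\to0}\theta(\tau)=0$. If $g_j\in\HH(\Gamma)$ and $|g_j(b)|\leq\theta(\|b|_{D_j}\|_2)$ whenever $\|b\|_2\leq1$, then $g_j\to0$ weakly.
\end{lem}

\begin{proof}
If $\|b\|_2\leq 1$ and $0<\tau\leq 1$, at most $\tau^{-2}$ indices satisfy $\|b|_{D_j}\|_2>\tau$. So the mean of any $k$ terms of the sequence has norm at most $\theta(\tau)+\theta(1)/(k\tau^2)$. Therefore no functional stays above a positive constant along a subsequence.
\end{proof}

Fix $n\in\mathbb{N}=\{1,2,\ldots\}$ and split $\{1,\ldots,n^3\}$ into blocks $I_1,\ldots,I_n$ of size $n^2$. Let $i_1,\varepsilon_1,\ldots,i_n,\varepsilon_n$ be independent random variables on a finite probability space, with $i_r$ uniformly distributed on $I_r$ and $\varepsilon_r$ uniformly distributed on $\{-1,1\}$. Martingales will refer to the filtration whose $k$-th algebra is generated by the first $k$ variables of this list. The next lemma is our version of the construction in \cite[Section 3]{AT}. The Cauchy--Schwarz inequality does the job that a small intersection number does there.

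\begin{lem}\label{ATmartingale}
There is an $\HH(n^3)$-valued martingale $(N_0,\ldots,N_{2n})$ such that $N_0=0$, $N_{2r}=N_{2r-1}+\varepsilon_re_{i_r}$ for $r=1,\ldots,n$, and all its values are continuous functions of norm at most $3$.
\end{lem}

\begin{proof}
For $a\in\mathbb{R}^{n^3}$ put $f_i(a)=|a(i)|/\|a\|_2$, with $f_i(0)=0$, and let $h_r=n^{-2}\sum_{i\in I_r}f_i$. Then $0\leq f_i\leq1$ and $0\leq h_r\leq 1/n$. Define
$$N_{2r-1}=(1-f_{i_r}+h_r)\,N_{2r-2},\qquad N_{2r}=N_{2r-1}+\varepsilon_re_{i_r}.$$
These functions are homogeneous, and they form a martingale because $\mathbb{E}f_{i_r}=h_r$. If $\|N_{2r-2}\|\leq c$ with $c\geq1$, then for $\|a\|_2=1$ we have
$$|N_{2r-1}(a)|+|a(i_r)|\leq c\big(1-f_{i_r}(a)+h_r(a)\big)+f_{i_r}(a)\leq c(1+1/n).$$
By induction, all values have norm at most $(1+1/n)^n\leq3$. They are clearly continuous away from the origin, and the bound gives continuity at the origin.
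\end{proof}

To obtain a weakly compact set we will need the values to be equicontinuous at the points of the coordinate axes, uniformly in $n$. This is achieved by keeping a dominant coordinate out of the multiplications.

\begin{prop}\label{martingale}
There is an $\HH(n^3)$-valued martingale $(M_0,\ldots,M_{2n})$ such that
\begin{enumerate}
\item $M_0=0$ and $M_{2r}=M_{2r-1}+\varepsilon_re_{i_r}$ for $r=1,\ldots,n$,
\item every value $g$ of the martingale is continuous and $\|g\|\leq4$,
\item every value $g$ satisfies $|g(a)-g(a(i)1_i)|\leq 7\|a-a(i)1_i\|_2$ for all $a$ and $i$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $d_i(a)=\|a-a(i)1_i\|_2$, and define a continuous homogeneous map $P:\mathbb{R}^{n^3}\to\mathbb{R}^{n^3}$ by
$$(Pa)(i)=\operatorname{sign}(a(i))\,\big(|a(i)|-d_i(a)\big)^+.$$
If $(Pa)(i)\neq0$ then $|a(i)|>|a(j)|$ for all $j\neq i$, so $Pa$ has at most one nonzero coordinate. Also, $|(Pa)(i)|\leq|a(i)|$ and $|(a-Pa)(i)|=\min(|a(i)|,d_i(a))$. Therefore $\|Pa\|_1\leq\|a\|_2$, $\|a-Pa\|_2\leq\|a\|_2$, and for every $i$
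\begin{equation}\label{peak}
\|a-Pa\|_2\leq\sqrt2\,d_i(a),\qquad \|Pa-a(i)1_i\|_1\leq 2d_i(a).
\end{equation}
Consider the martingale $L_k=\sum_{2r\leq k}\varepsilon_re_{i_r}$. Its values are linear functions, and $|L_k(a)|\leq\|a\|_1$ because the indices $i_r$ are distinct. With $N_k$ as in Lemma~\ref{ATmartingale}, define
$$M_k(a)=N_k(a-Pa)+L_k(Pa).$$
Composition with a fixed map is a linear operation, so $(M_k)$ is a martingale. Its increment at time $2r$ takes at $a$ the value $\varepsilon_r(a-Pa)(i_r)+\varepsilon_r(Pa)(i_r)=\varepsilon_ra(i_r)$. This gives (1), and (2) follows from the estimates above. Finally, $P$ fixes the axes, so $M_k(a(i)1_i)=L_k(a(i)1_i)$. By \eqref{peak}, the left-hand side of (3) is at most $(3\sqrt2+2)d_i(a)\leq 7d_i(a)$.
\end{proof}

We denote by $\mathcal{G}_n$ the finite set of all values of this martingale.

\section{A reflexive extension}

In this section $\HH=\HH(\omega_1)$ and $H=H(\omega_1)$. For every $\beta<\omega_1$ fix an injection $c_\beta:\beta\to\mathbb{N}$, and let
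$$\mathcal{A}_n=\{A\subset\omega_1: |A|=n^3 \text{ and } c_\beta(\alpha)>n \text{ for all } \alpha<\beta \text{ in } A\}.$$
Families with properties like the following are well known, cf.\ \cite{BS,KT,LT}.

\begin{lem}\label{family}
\begin{enumerate}
\item For every two-point set there are only finitely many $n$ such that it is contained in a member of $\mathcal{A}_n$.
\item Every infinite subset of $\omega_1$ contains a member of $\mathcal{A}_n$, for every $n$.
\end{enumerate}
\end{lem}

\begin{proof}
The first statement is clear. For the second, colour a pair $\alpha<\beta$ according to whether $c_\beta(\alpha)>n$ or not. Since each $c_\beta$ is injective, no set of size $n+2$ has all its pairs in the second colour. Now apply Ramsey's theorem.
\end{proof}

If $A=\{\gamma_1<\cdots<\gamma_{n^3}\}\in\mathcal{A}_n$ and $g\in\HH(n^3)$, put
$$g^A(b)=g\big(b(\gamma_1),\ldots,b(\gamma_{n^3})\big).$$
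The map $g\mapsto g^A$ is a linear isometry into $\HH$ that sends $e_i$ to $e_{\gamma_i}$. Let
$$W=\{g^A: n\in\mathbb{N},\ g\in\mathcal{G}_n,\ A\in\mathcal{A}_n\}.$$

\begin{lem}\label{compact}
The set $W$ is relatively weakly compact in $\HH$.
\end{lem}

\begin{proof}
Let $w_j=g_j^{A_j}$, where $g_j\in\mathcal{G}_{n_j}$ and $A_j\in\mathcal{A}_{n_j}$. By the Eberlein--\v{S}mulian theorem, it suffices to find a weakly convergent subsequence. We may assume that $(n_j)$ is either constant or strictly increasing, and that the functions $1_{A_j}$ converge pointwise to some $1_R$. The set $R$ is finite in the first case. In the second case it has at most one point, by Lemma~\ref{family}(1). Passing to a further subsequence, we may assume that $R\subset A_j$ and that the sets $D_j=A_j\setminus R$ are pairwise disjoint. Write $w_j=p_j+q_j$, where $p_j(b)=w_j(b|_R)$.

Suppose that $n_j=n$ for all $j$. Then $p_j$ depends only on $g_j$ and on the position of $R$ in $A_j$, so the sequence $(p_j)$ takes finitely many values. Moreover, $|q_j(b)|\leq\theta(\|b|_{D_j}\|_2)$ for $\|b\|_2\leq1$, where $\theta$ is a common modulus of continuity of the functions of $\mathcal{G}_n$ on the unit ball of $\mathbb{R}^{n^3}$.

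Suppose that $(n_j)$ is strictly increasing. Then either $R=\emptyset$ and $p_j=0$, or $R=\{\gamma\}$ and $(p_j)$ is a bounded sequence of multiples of $e_\gamma$. By parts (2) and (3) of Proposition~\ref{martingale} respectively, $|q_j(b)|\leq7\|b|_{D_j}\|_2$.

In both cases $(p_j)$ has a norm convergent subsequence, and $q_j\to0$ weakly by Lemma~\ref{weaknull}.
\end{proof}

Let $V$ be the linear span of $H\cup W$. We next measure the nonlinearity of the functions of $V$ by means of a map into a Hilbert space. We do not claim that this map is bounded.

\begin{lem}\label{closable}
There are a Hilbert space $G$ and a linear map $T:V\to G$ such that
\begin{enumerate}
\item $T=0$ on $H$, and $\|Tw\|\leq1$ for all $w\in W$,
\item if $g_j\in V$, $g_j\to g$ in $\HH$ and $Tg_j\to0$, then $g\in H$.
\end{enumerate}
\end{lem}

\begin{proof}
For a finite set $B\subset\omega_1$ define a bounded operator $\Delta_B$ on $\HH$ by
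$$\Delta_Bg(b)=\sum_{C\subset B}(-1)^{|B\setminus C|}g(b|_C).$$
By inclusion-exclusion,
\begin{equation}\label{moebius}
g(b)=\sum_{B\subset\operatorname{supp}b}\Delta_Bg(b).
\end{equation}
Suppose that $|B|\geq2$. Then $\Delta_B$ vanishes on $H$. Let $g\in\mathcal{G}_n$ and $A\in\mathcal{A}_n$. If there is $\beta\in B\setminus A$, then $\Delta_Bg^A=0$, because the terms for $C$ and $C\cup\{\beta\}$ cancel. If $B\subset A$, then $\Delta_Bg^A$ is determined by $n$, $g$ and the position of $B$ in $A$. By Lemma~\ref{family}(1), there are finitely many possibilities for these data once $B$ is fixed. So $G_B=\Delta_B(V)$ is finite-dimensional, and we can give it a Euclidean norm such that
$$\|\Delta_Bg^A\|_{G_B}\leq 2^{-n^3}\quad\text{for all } n,\ g\in\mathcal{G}_n,\ A\in\mathcal{A}_n.$$
Let $G$ be the $\ell_2$-sum of the spaces $G_B$ with $|B|\geq2$, and let $Tg=(\Delta_Bg)_{|B|\geq2}$. A set $A\in\mathcal{A}_n$ has $2^{n^3}$ subsets, so $T$ is well defined and (1) holds.

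In the situation of (2), we have $\Delta_Bg_j\to0$ in $G_B$, and hence in $\HH$, whenever $|B|\geq2$. So $\Delta_Bg=0$ for these sets, and \eqref{moebius} reduces to $g(b)=\sum_\gamma b(\gamma)g(1_\gamma)$. Thus $g$ is linear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $g\in V$ write $\hat g=(g,Tg)$, and let $E$ be the closure of $\{\hat g:g\in V\}$ in $\HH\oplus_2 G$. By Lemmas~\ref{compact} and~\ref{closable}(1), the set $K=\{\hat g:g\in W\cup B_H\}$ is relatively weakly compact in $E$. By \cite[Lemma 1]{DFJP}, there is a linear subspace $X\subset E$, with a norm of its own, such that $X$ is a reflexive Banach space, the inclusion $X\to E$ is bounded, and $K\subset B_X$.

Let $Y$ be the kernel of the operator $X\to G$ given by the second coordinate. By Lemma~\ref{closable}, $Y=H\times\{0\}$. The norm of $X$ is equivalent on $Y$ to the norm of $H$, since $B_H\times\{0\}\subset B_X$ and the inclusion $X\to E$ is bounded. This proves (1), and (2) follows as explained in the introduction. The inclusion is a weak homeomorphism on $B_X$, and $E$ has density $\omega_1$. So $X$ has density $\omega_1$ too.

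Suppose that $\nn{\cdot}$ is an equivalent URED norm on $X$, and let $R$ be its supremum on $K$. By \eqref{Q} and the uncountability of $\omega_1$, there are $\delta>0$ and an infinite set $S\subset\omega_1$ such that, for this norm,
$$Q(x,\hat e_\gamma)\geq\delta\quad\text{whenever } \gamma\in S \text{ and } \nn{x}\leq R.$$
Given $n$, use Lemma~\ref{family}(2) to choose $A\in\mathcal{A}_n$ contained in $S$. Let $(x_k)$ be the image of the martingale of Proposition~\ref{martingale} under the linear map $g\mapsto\widehat{g^A}$. It is a martingale with values in $K$. Convexity at the odd steps, and averaging over $\varepsilon_r$ at the even steps, give
$$\mathbb{E}\nn{x_{2r}}^2\geq\mathbb{E}\nn{x_{2r-1}}^2+\delta\geq\mathbb{E}\nn{x_{2r-2}}^2+\delta,\qquad r=1,\ldots,n.$$
Hence $n\delta\leq R^2$ for every $n$, which is impossible.
\end{proof}

\section{An extension built on a tree}

Let $\Lambda$ be the set of all injections from a countable ordinal into $\mathbb{N}$ whose range omits infinitely many even numbers and infinitely many odd numbers. We write $t\preceq u$ if $u$ extends $t$, and $\Lambda_t=\{u:t\preceq u\}$. The immediate successors of $t$ are the nodes $t\ext n$ with $n\notin\operatorname{ran}t$. The use of this kind of tree, the division of the successors into two classes, and the diagonal argument at the end of this section are modelled on Haydon's counterexample \cite{Haydon}. What we add is a multiplier that turns the subspace into a Hilbert space.

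In this section $\HH=\HH(\Lambda)$ and $H=H(\Lambda)$. For $b\in c_{00}(\Lambda)$ put $\rho_t(b)=\|b|_{\Lambda_t}\|_2$. With the convention $0/0=0$, define
$$d_{t\ext n}(b)=(-1)^n\,b(t)\left(1-\frac{\rho_{t\ext n}(b)}{\rho_t(b)}\right),\qquad g_u(b)=\sum_{t\ext n\preceq u}d_{t\ext n}(b).$$
For each $b$ the sum has finitely many nonzero terms. Since $|b(t)|\leq\rho_t(b)$, we have $|d_{t\ext n}(b)|\leq\rho_t(b)-\rho_{t\ext n}(b)$. As $\rho_t(b)$ is nonincreasing along each branch, adding these inequalities gives
\begin{equation}\label{telescope}
|g_u(b)-g_s(b)|\leq\rho_s(b)\quad\text{whenever } s\preceq u.
\end{equation}
Taking $s=\emptyset$, we see that $g_u\in\HH$ and $\|g_u\|\leq1$. Also let
$$v_u=\sum_{t\ext n\preceq u}2^{-n}1_{t\ext n}\in\ell_2(\Lambda).$$
This vector has norm at most $1$ because $u$ is injective. Put $x_u=(g_u,v_u)$ and $y_u=(e_u,0)$, and let $X$ be the closed linear span of all these vectors in $\HH\oplus_2\ell_2(\Lambda)$.

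\begin{lem}\label{treekernel}
The kernel of the second coordinate map $X\to\ell_2(\Lambda)$ is $H\times\{0\}$.
\end{lem}

\begin{proof}
One inclusion is clear. For the other, consider first a finite combination $(g,v)=(h,0)+\sum_u\lambda_ux_u$ with $h\in H$. We have $v(t\ext n)=2^{-n}\sum_{u\succeq t\ext n}\lambda_u$, and therefore
$$g(b)=h(b)+\sum_{t,n}(-2)^nv(t\ext n)\,b(t)-\sum_{t,n}(-2)^nv(t\ext n)\,b(t)\frac{\rho_{t\ext n}(b)}{\rho_t(b)}.$$
For each $t$ only finitely many of the numbers $v(t\ext n)$ are nonzero, so the first sum is a well defined linear function of $b$. A term of the second sum vanishes unless $t\in\operatorname{supp}b$ and $\Lambda_{t\ext n}$ meets $\operatorname{supp}b$. This leaves a finite set of nodes $t\ext n$ that depends only on $b$. Hence for all $b,b'\in c_{00}(\Lambda)$ there is a constant $C$, independent of $(g,v)$, such that
$$|g(b+b')-g(b)-g(b')|\leq C\|v\|_2.$$
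By continuity this holds for all $(g,v)\in X$. So if $(g,0)\in X$, then $g$ is additive, and thus $g\in H$.
\end{proof}

\begin{lem}\label{treelimit}
Let $t\in\Lambda$ and $\sigma\in\{-1,1\}$. Let $n_1,n_2,\ldots\notin\operatorname{ran}t$ be distinct numbers with $(-1)^{n_j}=\sigma$, and let $u_j\succeq t\ext n_j$. Then $x_{u_j}\to x_t+\sigma y_t$ weakly.
\end{lem}

\begin{proof}
Put $s_j=t\ext n_j$. The sets $\Lambda_{s_j}$ are pairwise disjoint. The vector $v_{u_j}-v_t$ is supported in $\Lambda_{s_j}$ and has norm at most $1$, so $v_{u_j}\to v_t$ weakly. By \eqref{telescope},
$$|g_{u_j}(b)-g_t(b)-\sigma b(t)|\leq|g_{u_j}(b)-g_{s_j}(b)|+|d_{s_j}(b)-\sigma b(t)|\leq2\rho_{s_j}(b).$$
So $g_{u_j}\to g_t+\sigma e_t$ weakly, by Lemma~\ref{weaknull}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{treethm}]
Let $Y=H\times\{0\}$. By Lemma~\ref{treekernel}, $X/Y$ injects into a Hilbert space, so it has an equivalent URED norm. Let $\nn{\cdot}$ be any equivalent norm on $X$, and consider the bounded function
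$$\mu(t)=\inf\{\nn{x_u}:u\succeq t\}.$$
We choose nodes $\emptyset=t_0\preceq t_1\preceq\cdots$ and distinct numbers $r_1,r_2,\ldots$ such that $\operatorname{ran}t_k$ omits $r_1,\ldots,r_k$. Given $t_{k-1}$, take a new number $r_k\notin\operatorname{ran}t_{k-1}$ of the same parity as $k$. Let $P_k$ be the set of all $u\succeq t_{k-1}$ whose range omits $r_1,\ldots,r_k$, and choose $t_k\in P_k$ with $\mu(t_k)>\sup_{P_k}\mu-1/k$.

The union $t=\bigcup_kt_k$ omits every $r_k$, so $t\in\Lambda$. Since $t\ext r_{k+1}\in P_k$ and $t\succeq t_k$,
$$\mu(t\ext r_{k+1})<\mu(t_k)+1/k\leq\nn{x_t}+1/k.$$
So there are $u_k\succeq t\ext r_{k+1}$ with $\nn{x_{u_k}}<\nn{x_t}+1/k$. Apply Lemma~\ref{treelimit} to the even and to the odd values of $k$. By weak lower semicontinuity of the norm, $\nn{x_t+y_t}\leq\nn{x_t}$ and $\nn{x_t-y_t}\leq\nn{x_t}$. As $y_t\neq0$, the norm is not rotund.
\end{proof}

\section{Quotients of reflexive URED spaces}

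A nonempty family $\FF$ of finite subsets of a set $\Gamma$ will be called \emph{compact hereditary} if it is closed under taking subsets and contains no infinite chain. Such a family is closed in $\{0,1\}^\Gamma$. Fix one, and define a norm one operator $J:\ell_1(\FF)\to c_0(\FF)$ by
$$Jy(B)=\sum_{A\supset B}y(A).$$
Let $\delta_A$ denote the unit vectors of $\ell_1(\FF)$. The map $A\mapsto J\delta_A$ is bounded and coordinatewise continuous, so its range is weakly compact in $c_0(\FF)$. By Krein's theorem, the convex symmetric set $C=J(B_{\ell_1})$ is relatively weakly compact. We will interpolate this set, after constructing convex functions that are uniformly convex near $C$ in many directions.

Fix an integer $k\geq0$. For $y\in B_{\ell_1}$, $x\in c_0(\FF)$ and $\lambda>0$, put
\begin{gather*}
\psi(y)=\sum_{|A|=k}y(A)^2+3\sum_{|A|>k}|y(A)|,\\
\varphi_\lambda(x)=\inf\{\psi(y)+\lambda\|x-Jy\|_\infty:y\in B_{\ell_1}\}.
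\end{gather*}
Functions similar to $\psi$ appear in the dual renormings of spaces of measures by Raja \cite{Raja} and Rycht\'a\v{r} \cite{R2}. We have $0\leq\psi\leq3$. Each $\varphi_\lambda$ is nonnegative, convex, even and $\lambda$-Lipschitz, and vanishes at $0$. Moreover, $\varphi_\lambda$ is nondecreasing in $\lambda$.

\begin{lem}\label{hitting}
Let $\varepsilon>0$, and let $y\in B_{\ell_1}$ satisfy $\psi(y)\leq\varphi_\lambda(Jy)+2\varepsilon$. For every $B\in\FF$ with $|B|=k$ there is $S\subset\Gamma\setminus B$ such that $|S|\leq\lambda/\varepsilon$ and
$$\sum\{|y(A)|:A\supsetneq B,\ A\cap S=\emptyset\}\leq3\varepsilon.$$
\end{lem}

\begin{proof}
Choose points $\beta_1,\beta_2,\ldots\notin B$, for as long as possible, so that the sets $A\supset B$ that contain $\beta_i$ and none of the previous points have total $|y|$-mass greater than $\varepsilon/\lambda$. The process stops after at most $\lambda/\varepsilon$ steps. Let $S$ be the set of chosen points, and let $w$ be the restriction of $y$ to $\{A:A\supsetneq B,\ A\cap S=\emptyset\}$. Then $\sum_{A\ni\beta}|w(A)|\leq\varepsilon/\lambda$ for every $\beta\notin B$. Consider
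$$y'=y-w+\Big(\sum_Aw(A)\Big)\delta_B\in B_{\ell_1}.$$
The function $J(y-y')$ vanishes at the subsets of $B$. At any other set it has absolute value at most $\varepsilon/\lambda$, because that set contains some $\beta\notin B$. Also, $y'(B)^2-y(B)^2\leq2\|w\|_1$, so $\psi(y')\leq\psi(y)-\|w\|_1$. Therefore
$$\psi(y)-2\varepsilon\leq\varphi_\lambda(Jy)\leq\psi(y')+\varepsilon\leq\psi(y)-\|w\|_1+\varepsilon,$$
which gives $\|w\|_1\leq3\varepsilon$.
\end{proof}

For $0<\tau\leq1$, let $D_{k,\tau}$ be the set of all $z\in c_0(\FF)$ for which there is $B\in\FF$ such that $|B|=k$, $|z(B)|\geq\tau$, and $z(A)=0$ for all $A\supsetneq B$.

\begin{lem}\label{convexfunction}
Given $k$ and $\tau$, there are $\eta>0$ and an even convex Lipschitz function $\varphi:c_0(\FF)\to[0,\infty)$ with $\varphi(0)=0$ such that $Q_\varphi(x,z)\geq\tau^2/8$ whenever $z\in D_{k,\tau}$ and $x\pm z\in C+\eta B_{c_0}$.
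\end{lem}

\begin{proof}
Let $\varepsilon=\tau^2/8$ and fix an integer $p>8/\varepsilon$. Define
$$\lambda_0=1,\qquad\lambda_{j+1}=\frac5\varepsilon\,4^{\lambda_j/\varepsilon},\qquad\eta=\frac1{\lambda_p},\qquad\varphi=\sum_{j=1}^p\varphi_{\lambda_j}.$$
Take $x$ and $z$ as in the statement, and write $x_\pm=x\pm z$. Then $0\leq\varphi_{\lambda_j}(x_\pm)\leq4$ for $j\leq p$. By monotonicity and the choice of $p$, there are two consecutive parameters $\lambda=\lambda_j$ and $\lambda'=\lambda_{j+1}$, with $j<p$, such that
$$\varphi_{\lambda'}(x_\pm)\leq\varphi_\lambda(x_\pm)+\varepsilon\quad\text{for both signs.}$$
Choose $y_\pm\in B_{\ell_1}$ with
\begin{equation}\label{optimal}
\psi(y_\pm)+\lambda'\|x_\pm-Jy_\pm\|_\infty\leq\varphi_{\lambda'}(x_\pm)+\varepsilon.
\end{equation}
Then $\|x_\pm-Jy_\pm\|_\infty\leq5/\lambda'$. Since $\varphi_\lambda$ is $\lambda'$-Lipschitz, we also have
$$\psi(y_\pm)\leq\varphi_\lambda(x_\pm)-\lambda'\|x_\pm-Jy_\pm\|_\infty+2\varepsilon\leq\varphi_\lambda(Jy_\pm)+2\varepsilon.$$

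Let $B$ witness that $z\in D_{k,\tau}$. Let $S$ be the union of the two sets that Lemma~\ref{hitting} gives for $y_+$ and $y_-$, so that $|S|\leq2\lambda/\varepsilon$. Consider the functional
$$L(u)=\sum_{S'\subset S}(-1)^{|S'|}u(B\cup S'),\qquad u\in c_0(\FF),$$
where $u(A)=0$ for $A\notin\FF$. We have $\|L\|\leq4^{\lambda/\varepsilon}=\varepsilon\lambda'/5$ and $L(z)=z(B)$. Since $\FF$ is hereditary, inclusion-exclusion gives
$$L(Jy)=\sum\{y(A):A\supset B,\ A\cap S=\emptyset\}.$$
So $|L(Jy_\pm)-y_\pm(B)|\leq3\varepsilon$, and then $|L(x_\pm)-y_\pm(B)|\leq4\varepsilon$. It follows that
$$|y_+(B)-y_-(B)|\geq2|z(B)|-8\varepsilon\geq\tau.$$
The midpoint $y$ of $y_+$ and $y_-$ therefore satisfies $\psi(y)\leq\frac12(\psi(y_+)+\psi(y_-))-\tau^2/4$. Using $y$ in the definition of $\varphi_{\lambda'}(x)$, together with \eqref{optimal}, we get
$$\varphi_{\lambda'}(x)\leq\tfrac12\big(\varphi_{\lambda'}(x_+)+\varphi_{\lambda'}(x_-)\big)+\varepsilon-\tau^2/4.$$
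Hence $Q_\varphi(x,z)\geq Q_{\varphi_{\lambda'}}(x,z)\geq\tau^2/8$.
\end{proof}

\begin{prop}\label{ZF}
For every compact hereditary family $\FF$ on $\Gamma$ there are a reflexive URED space $Z$ and an operator $R:Z\to c_0(\Gamma)$ such that $\|R\|\leq3$ and $1_A\in R(2B_Z)$ for all $A\in\FF$.
\end{prop}

\begin{proof}
For $j\geq1$ and $0\leq k\leq j$, let $\eta_{k,j}$ and $\varphi_{k,j}$ be given by Lemma~\ref{convexfunction} for $k$ and $\tau=4^{-j}$. Put $\eta_j=\min(4^{-j},\eta_{0,j},\ldots,\eta_{j,j})$. Let $|\cdot|_j$ be the Minkowski functional of $U_j=2^j(C+\eta_jB_{c_0})$, which is an equivalent norm on $c_0(\FF)$. Define
$$Z=\Big\{x\in c_0(\FF):\|x\|^2=\sum_{j\geq1}|x|_j^2<\infty\Big\}.$$
We have $\|x\|\leq1$ for $x\in C$. If $\|x\|\leq1$, then $|x|_j<1$ and so $x\in U_j$ for every $j$. In particular $\|x\|_\infty\leq3\|x\|$ on $Z$.

The space $Z$ is reflexive by the argument of \cite{DFJP}, which we recall since our parameters are different. The inclusion $\iota:Z\to c_0(\FF)$ is weakly compact, because it maps the unit ball into $2^jC+2^{-j}B_{c_0}$ for every $j$. Identify $Z$ with the closed subspace of constant sequences in the $\ell_2$-sum $\Sigma$ of the spaces $(c_0(\FF),|\cdot|_j)$. An element $\xi$ of $Z^{\ast\ast}=Z^{\perp\perp}\subset\Sigma^{\ast\ast}$ is again a constant sequence, and its value is $\iota^{\ast\ast}\xi\in c_0(\FF)$. So $\xi\in Z$.

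Choose numbers $c_{k,j}>0$ so small that
$$\Phi(x)=\|x\|+\sum_{j\geq1}\sum_{k=0}^jc_{k,j}\,\varphi_{k,j}(2^{-j}x)$$
is $2$-Lipschitz on $Z$. The set $\{\Phi\leq1\}$ is the unit ball of a norm $\nn{\cdot}$ with $\|x\|\leq\nn{x}\leq2\|x\|$. We check that this norm is URED. Let $z\in Z$ be nonzero. As $\FF$ has no infinite chains, the support of $z$ has a maximal element $B$. Put $k=|B|$ and take $j>k$ with $|z(B)|\geq2^{-j}$. Then $2^{-j}z\in D_{k,4^{-j}}$. If $\nn{x\pm z}\leq1$, then $2^{-j}(x\pm z)\in C+\eta_jB_{c_0}$, and Lemma~\ref{convexfunction} gives
$$\Phi(x)\leq1-\kappa,\quad\text{where } \kappa=c_{k,j}16^{-j}/8.$$
Since $\|x\|\leq1$, we get $\Phi((1+\kappa/2)x)\leq1$, that is, $\nn{x}\leq(1+\kappa/2)^{-1}$. This bound depends only on $z$, as required.

Endow $Z$ with $\nn{\cdot}$, and put $Rx(\gamma)=x(\{\gamma\})$, with the value $0$ if $\{\gamma\}\notin\FF$. Then $\|R\|\leq3$, $R(J\delta_A)=1_A$ and $\nn{J\delta_A}\leq2$.
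\end{proof}

\begin{proof}[Proof of Theorem~\ref{quotientthm}]
Let $E$ be reflexive. By a theorem of Lindenstrauss \cite{Lin}, there is an injective operator $U:E\to c_0(\Gamma)$ for some set $\Gamma$, and we may assume that $\|U\|<1$. Let
$$\FF_n=\{A\subset\Gamma:\text{there is } x\in B_E \text{ with } |Ux(\gamma)|\geq2^{-n} \text{ for all } \gamma\in A\}.$$
This is a hereditary family of finite sets. It has no infinite chain, since by weak compactness of $B_E$ the union of such a chain would belong to it. Let $Z_n$ and $R_n$ be given by Proposition~\ref{ZF} for $\FF_n$. The $\ell_2$-sum $Z$ of the spaces $Z_n$ is reflexive and URED, and $R(z_n)_n=\sum_n2^{-n/2}R_nz_n$ defines an operator $R:Z\to c_0(\Gamma)$.

If $x\in B_E$, the binary expansions of the positive and negative parts of $Ux$ give
$$Ux=\sum_{n\geq1}2^{-n}\big(1_{A_n^+}-1_{A_n^-}\big),\qquad A_n^\pm\in\FF_n.$$
Choose $w_n\in4B_{Z_n}$ with $R_nw_n=1_{A_n^+}-1_{A_n^-}$. Then $z=(2^{-n/2}w_n)_n$ belongs to $Z$ and $Rz=Ux$. Thus $U(E)\subset R(Z)$.

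Consider the reflexive space $X=\{(z,x)\in Z\oplus_2E:Rz=Ux\}$. We have just seen that its projection to $E$ is surjective. Its projection to $Z$ is injective because $U$ is, and so $X$ has an equivalent URED norm.
\end{proof}

\end{document}
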